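\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\vx}{\mathsf v}
\newcommand{\ed}{\mathsf e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\dis}{\mathfrak d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Spectral theory near the Coulomb rate for Schr\"odinger operators on perturbed topological crystals}
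\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger operators on periodic graphs when the potential and the measure are perturbed by terms with no regularity and with a decay close to $1/|x|$. Parra and Richard excluded singular continuous spectrum under an $L^1$ condition on the decay. We show that on every topological crystal, whatever its band crossings, an $L^p$ condition with any finite $p$ is enough. In particular, the rate $|x|^{-1}(\log|x|)^{-\alpha}$ suffices for all $\alpha>0$, instead of $\alpha>1$. For all crystals of dimension at most two, and in any dimension at energies where the bands are smooth, the rate $o(1/|x|)$ suffices and a long-range potential can be added. Away from finitely many thresholds, the point spectrum is locally finite on every crystal at the rate $o(1/|x|)$, and this can fail at the rate $O(1/|x|)$.
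\end{abstract}

\section{Introduction}

This paper asks how slowly an otherwise arbitrary perturbation of a periodic Schr\"odinger operator $H_0$ on a graph may decay without changing the nature of the spectrum. Our strategy combines a Mourre estimate with an algebraic fact: the group velocities of $H_0$ at a given energy lie on an algebraic hypersurface which avoids the origin.

The reference result is due to Parra and Richard \cite{PR}, who extended a theorem of Boutet de Monvel and Sahbani \cite{BS} from $\Z^d$ to all topological crystals. Outside a discrete set, they obtain locally finite point spectrum and no singular continuous spectrum. The rough part of their perturbation has a radial majorant which is integrable on the half-line. Later works treat additional edges \cite{RT}, modified wave operators for smooth long-range potentials away from band crossings \cite{Ta}, and Wigner--von Neumann potentials on $\Z^d$ \cite{GM}. None of them applies to an arbitrary perturbation of size $1/(|x|\log|x|)$.

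Much more is known on the half-line. There, Remling \cite{Re} excluded embedded singular spectrum for potentials $o(1/x)$. Kiselev \cite{Ki} excluded singular continuous spectrum for potentials $O(1/x)$ and produced it at any slower rate, and Liu \cite{Li} proved the discrete version of the positive result. These proofs rely on ordinary differential or difference equations, and one-dimensional results can fail in higher dimensions, as the recent disproof of Simon's $L^2$ conjecture shows \cite{BY}. On $\Z^2$, potentials $O(1/|x|)$ can create an embedded eigenvalue \cite{GL}.

We go beyond the integrable regime on every crystal. For $d\le2$, and for smooth bands in any dimension, we reach $o(1/|x|)$. For arbitrary band crossings we reach $|x|^{-1}\exp(-K\sqrt{\log\log|x|})$, which falls slightly short of $o(1/|x|)$; see Remark \ref{rem:short}.

The mechanism is the following. A perturbation of size $\ep/|x|$ can reflect a general wave with amplitude $\ep$ at each dyadic scale, and the usual theory sums these amplitudes. However, a wave coming from a bounded region concentrates in space-time near an algebraic cone which avoids the time axis. The perturbation, being local, preserves this concentration. The free evolution almost preserves it too, because a ray which spends a long time near the cone must stay near it. Thus many scatterings are needed before the wave can return.

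Several ingredients have antecedents. The stratification of the Bloch variety and the local vector fields of Section \ref{sec:mourre} are those of G\'erard and Nier \cite{GN,NG}. We glue them into a scalar operator, so the difficulty with iterated commutators pointed out in \cite{NG} does not arise. The minimal velocity estimate follows the method of \cite{HSS}, and restarting the evolution is in the spirit of Enss \cite{En}. Lemma \ref{lem:Q} is akin to the finiteness of generalized critical values \cite{KOS}, and Lemma \ref{lem:free} is a quantitative form of the asymptotic velocity of \cite{AK}. The alternative between rays tangent and transverse to a variety is familiar from \cite{Gu}, and Section \ref{sec:thin} is inspired by H\"ormander's localizations at infinity \cite[Sec.~10.2]{Ho}.

Section \ref{sec:main} contains the framework and the main theorem. Section \ref{sec:periodic} studies the velocities of $H_0$, and Section \ref{sec:mourre} constructs the conjugate operator. Section \ref{sec:thin} provides the estimate which handles arbitrary band crossings. The theorem is proved in Section \ref{sec:proof}, which ends with an example at the rate $O(1/|x|)$.

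\section{Framework and main result}\label{sec:main}

We first recall the setting of \cite{PR} and then state our result.

Let $X$ be a $d$-dimensional topological crystal, that is, a connected graph on which $\Z^d$ acts freely with a finite quotient graph \cite{Su}. Fix representatives $\vx_1,\dots,\vx_n$ of the orbits of vertices, and write $[\vx]=x$ if $\vx=x\vx_j$ with $x\in\Z^d$. An oriented edge $\ed$ has origin $o(\ed)$, end $t(\ed)$ and reverse $\bar\ed$, and we set $[\ed]=[o(\ed)]$. A measure $m$ is a strictly positive function on the vertices and on the unoriented edges. With $q_m(\ed)=m(\ed)/m(o(\ed))$, the Laplacian in $l^2(X,m)$ is
\[
[\Delta(X,m)f](\vx)=\sum_{o(\ed)=\vx}q_m(\ed)\big(f(t(\ed))-f(\vx)\big).
\]
Let $m_0$ be a periodic measure, $R_0$ a real periodic function, and $R_s,R_l$ real functions on the vertices. We consider
\[
H_0=-\Delta(X,m_0)+R_0,\qquad H=-\Delta(X,m)+R_0+R_s+R_l .
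\]
The perturbation is measured by $dR_l(\ed)=R_l(t(\ed))-R_l(o(\ed))$ and by the numbers
\[
\ep_k=2^k\sup_{2^k\le|[\ed]|<2^{k+1}}\Big(|q_m(\ed)-q_{m_0}(\ed)|+|R_s(o(\ed))|\Big).
\]
The short-range hypotheses of \cite{PR} amount to $\sum_k\ep_k<\infty$.

The unitary map $f\mapsto\big(m(x\vx_j)^{1/2}f(x\vx_j)\big)_{x,j}$ and its analog for $m_0$ identify both Hilbert spaces with $\HH=l^2(\Z^d;\C^n)$. We use the Fourier transform $\hat f(\xi)=\sum_xe^{-ix\cdot\xi}f(x)$ on $\T^d=(\R/2\pi\Z)^d$. Then $H_0$ is a Fourier multiplier $h(D)$, where $h(\xi)$ is a Hermitian matrix whose entries are trigonometric polynomials.

\begin{Definition}\label{def:reg}
An energy $\lambda$ is \emph{regular} if near each $\xi_0\in\T^d$ there are finitely many smooth real functions $\mu_j$ and smooth, mutually orthogonal projections $\Pi_j$ such that $h\Pi_j=\mu_j\Pi_j$ and such that the range of $\sum_j\Pi_j(\xi_0)$ contains $\ker(h(\xi_0)-\lambda)$.
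\end{Definition}

An energy at which distinct bands do not touch is regular. Smooth crossings are also allowed, but conical ones are not.

\begin{Theorem}\label{thm:main}
There exist a finite set $\tau\subset\R$ and $\kappa>0$, depending only on $H_0$, with the following property. Assume that
\begin{equation}\label{eq:hyp}
\ep_k\to0,\qquad R_l(\vx)\to0,\qquad dR_l(\ed)=o\big(|[\ed]|^{-1}\big)
\end{equation}
at infinity, and let $I\subset\R\setminus\tau$ be a closed interval.
\begin{enumerate}
\item $H_0$ has no eigenvalue in $I$, and $H$ has finitely many, counted with multiplicity.
\item If $R_l=0$ and
\begin{equation}\label{eq:orlicz}
\sum_k\exp\big(-\kappa\log^2\ep_k\big)<\infty,
\end{equation}
then $\sigma_{sc}(H)=\emptyset$. This applies in particular if $\sum_k\ep_k^p<\infty$ for some finite $p$.
\item If all energies in $I$ are regular and $dR_l(\ed)=O(|[\ed]|^{-1-\rho})$ for some $\rho>0$, then $H$ has no singular continuous spectrum in $I$.
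\end{enumerate}
If $d\le2$ or $n=1$, all energies outside $\tau$ are regular, so the decay assumptions of assertion~3 give $\sigma_{sc}(H)=\emptyset$.
\end{Theorem}

Terms with $\ep_k=0$ count as zero in \eqref{eq:orlicz}. This condition holds if $q_m-q_{m_0}$ and $R_s$ are $O(|x|^{-1}\log^{-\alpha}|x|)$ for some $\alpha>0$. It even holds if they are $O\big(|x|^{-1}\exp(-K\sqrt{\log\log|x|})\big)$ with $\kappa K^2>1$. Assertion~3 needs no rate in $\ep_k\to0$.

Whenever the theorem gives $\sigma_{sc}(H)=\emptyset$, it also gives $\sigma_{ac}(H)=\sigma_{ac}(H_0)$. Indeed, the perturbation is compact, and the eigenvalues can accumulate only at $\tau$. In Section \ref{sec:example} we show that assertion~1 fails if $\ep_k$ is merely bounded.

\begin{Remark}\label{rem:short}
The statement one would like is that $\ep_k\to0$ and $R_l=0$ imply $\sigma_{sc}(H)=\emptyset$ on every crystal. We have not proved it at non-regular energies, which can fill an interval when $d\ge3$, as for a stack of graphene layers. The obstacle is the loss of a power in Proposition \ref{prop:thin}. Also, assertions 2 and 3 do not cover all the long-range potentials of \cite{PR}. We do not discuss wave operators, whose existence without modification cannot be expected when $\sum\ep_k=\infty$.
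\end{Remark}

\section{The periodic operator and its velocities}\label{sec:periodic}

This section collects elementary facts on $H$ and algebraic facts on $H_0$. We refer to the hypotheses of assertions 2 and 3 as \emph{case 2} and \emph{case 3}. The position operator in $\HH$ is denoted by $x$, and $\one_r$ is the indicator of $\{|x|\le r\}$.

\subsection{Preliminaries}

In $\HH$, an edge $\ed$ contributes $q_m(\ed)$ to the diagonal of $H$ and $-(q_m(\ed)q_m(\bar\ed))^{1/2}$ to the entry joining its endpoints. Put $V(x)=R_l(x\vx_1)$, a scalar function. Join $\vx_1$ by fixed paths to the $\vx_j$ and to its translates by the basis vectors $e_k$ of $\Z^d$. Translating these paths, we obtain $H=H_0+W+V$, where $W$ is self-adjoint, has finite range, and
\begin{equation}\label{eq:WV}
\|W(x,y)\|=o(|x|^{-1}),\qquad V(x)=o(1),\qquad V(x+e_k)-V(x)=o(|x|^{-1}).
\end{equation}
In case 2 we have $V=0$, and $\|W(x,y)\|\le C2^{-k}(\ep_{k-1}+\ep_k+\ep_{k+1})$ for $2^k\le|x|<2^{k+1}$ and large $k$. We then set $\rho=1$. In case 3 we may assume $\rho\le1$; the differences of $V$ are $O(|x|^{-1-\rho})$, whence $V=O(|x|^{-\rho})$.

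All our Hamiltonians, possibly time-dependent, have uniformly bounded range and entries. Conjugation by $e^{\dist(\cdot,Y')}$ and Gronwall's lemma give $M\ge1$ such that their propagators satisfy
\begin{equation}\label{eq:speed}
\|\one_YU(t,t')\one_{Y'}\|\le e^{M|t-t'|-\dist(Y,Y')},\qquad Y,Y'\subset\Z^d .
\end{equation}
For $\chi\in C_c^\infty(\R)$ and bounded $Z$, Fourier inversion gives
\begin{equation}\label{eq:comm}
\|[\chi(H),Z]\|\le\|\widehat{\chi'}\|_{L^1}\|[H,Z]\|,
\end{equation}
and likewise for $H_0$. In particular, $\chi(H)$ commutes with smooth cutoffs at scale $r$ up to $O(1/r)$.

We also need the Remez inequality \cite{BG}: if $P\neq0$ is a polynomial of degree at most $N$ and $B\subset\R^k$ is a ball, then
\begin{equation}\label{eq:remez}
\big|\{z\in B:|P(z)|\le\theta\sup\nolimits_B|P|\}\big|\le C_{k,N}\,\theta^{1/N}|B| .
\end{equation}

\subsection{Energy and velocity}

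Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $h(\xi)$; they are Lipschitz functions. Factor $\det(\lambda-h)$ into monic irreducible polynomials over $\C(z)$, where $z_k=e^{i\xi_k}$. Let $\dis\not\equiv0$ be the discriminant of the product of the distinct factors. It is a real trigonometric polynomial, and the $\lambda_j$ are analytic where $\dis\ne0$. We set $v_j=\nabla\lambda_j$ there, and $v_j=0$ on the null set $\{\dis=0\}$.

\begin{Lemma}\label{lem:Q}
There is a real polynomial $Q$ on $\R\times\R^d$ such that $Q(\cdot,0)\not\equiv0$ and $Q(\lambda_j,v_j)=0$ on $\{\dis\ne0\}$ for all $j$.
\end{Lemma}

\begin{proof}
It suffices to find a complex polynomial for each irreducible factor, and then to multiply these polynomials and their conjugates. Let $\mathbb K$ be the field obtained by adjoining to $\C(z)$ a root $\lambda$ of one factor. Define $v^1,\dots,v^d\in\mathbb K$ by
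\begin{equation}\label{eq:dl}
d\lambda=\sum_kv^k\,\frac{dz_k}{iz_k}.
\end{equation}
If $v=0$, then $\lambda$ is a constant and $Q(E,y)=E-\lambda$ works.

Otherwise, by resolution of singularities and of indeterminacies, $\mathbb K$ has a smooth projective model $Z$ on which $(1:\lambda:v^1:\dots:v^d)$ and $(v^1:\dots:v^d)$ are morphisms. Let $Z^\circ$ be the open set where $\lambda$ and $v$ are finite. Its image $Y\subset\C^{1+d}$ under $(\lambda,v)$ is Zariski closed. Locally on $Z^\circ$, all the $v^k$ are multiples of one of them. Hence $\{v=0\}$ is a finite union of irreducible hypersurfaces $\Gamma$.

Near a generic point of $\Gamma$, write $\Gamma=\{u=0\}$ with $u$ a coordinate. Each $z_k$ is an integer power of $u$ times a unit, and $u$ divides each $v^k$. By \eqref{eq:dl}, $d\lambda=f\,du+u\,\omega$ with $f$ and $\omega$ holomorphic, so $\lambda$ is constant on $\Gamma$. Thus $Y$ meets the line $\C\times\{0\}$ in finitely many points. Some polynomial therefore vanishes on $Y$ without vanishing identically on this line.
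\end{proof}

We fix such a $Q$ and denote its degree by $N\ge1$. The next fact is close to \cite[Rem.~5.6]{KP}; we include a proof.

\begin{Lemma}\label{lem:d2}
If $d\le2$ or $n=1$, all but finitely many energies are regular.
\end{Lemma}

\begin{proof}
The case $n=1$ is trivial, and the case $d=1$ is Rellich's theorem. For $d=2$, the reduced complex curve $\{\dis=0\}$ has finitely many singular points, and we discard the eigenvalues of $h$ at those which are real. Near any other real point of the curve there are real analytic coordinates $(y_1,y_2)$ in which $\dis$ is a power of $y_2$ times a unit.

The distinct eigenvalues $\mu_j$ are then holomorphic in $(y_1,y_2^{1/l})$ for some $l$. For real $y_1$, Rellich's theorem excludes fractional powers of $y_2$, so the $\mu_j$ are holomorphic in $y$. Each $\mu_i-\mu_j$ divides $\dis$. Hence $\Pi_j=\prod_{i\ne j}(h-\mu_i)/(\mu_j-\mu_i)$ is a holomorphic function divided by a power of $y_2$. Since $\Pi_j$ is bounded at real points, its polar part vanishes.
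\end{proof}

Let $\pi_j(\xi)$ be the projection on $\ker(h(\xi)-\lambda_j(\xi))$ divided by its rank. For a function $F$ on $\R^d$, let $F(\mathbf v)$ be the Fourier multiplier $\sum_jF(v_j)\pi_j$.

\begin{Lemma}\label{lem:free}
For $F\in C_c^\infty(\R^d)$ and $r,t\ge1$,
\[
\big\|\big(F(x/t)-F(\mathbf v)\big)e^{-itH_0}\one_r\big\|\le C\,(r/t)^{1/2}\int\langle w\rangle^2|\hat F(w)|\,dw .
\]
\end{Lemma}

\begin{proof}
We may assume $r\le t$, and it is enough to treat $F(y)=e^{iw\cdot y}$. Let $f=\one_rf$ be a unit vector. The operator $e^{iw\cdot x/t}$ translates the variable $\xi$ by $w/t$, and $\|\hat f(\cdot-w/t)-\hat f\|\le C|w|r/t$. It remains to estimate $\|\mathcal D\hat f\|$, where
\[
\mathcal D(\xi)=e^{-ith(\xi-w/t)}-\sum_je^{iw\cdot v_j(\xi)-it\lambda_j(\xi)}\pi_j(\xi).
\]
Join $\xi$ to $\xi-w/t$ by $d$ segments parallel to the axes. Let $o_k(\xi)$ be the total variation of $(v_j,\pi_j)_j$ on the $k$-th segment. Integrating $v_j$ along this path gives $\|\mathcal D\|\le C\langle w\rangle\min(1,\sum_ko_k)$ almost everywhere.

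The entries of $v_j$ and $\pi_j$ are bounded semialgebraic functions of $(\cos\xi_k,\sin\xi_k)_k$. On each coordinate circle they therefore have a uniformly bounded number of intervals of monotonicity \cite{BCR}, and hence uniformly bounded variation. It follows that $\int o_k\,d\xi_k\le C|w|/t$. Since $\sup_{\xi_k}|\hat f|^2\le Cr\int|\hat f|^2d\xi_k$, we get $\|\mathcal D\hat f\|^2\le C\langle w\rangle^3r/t$.
\end{proof}

\section{Mourre theory and the conjugate operator}\label{sec:mourre}

In this section we define $\tau$, prove assertion~1, and derive a first propagation estimate. Only \eqref{eq:WV} is used.

The sets $\Sigma_k=\{(\lambda,\xi):\dim\ker(h(\xi)-\lambda)=k\}$, $1\le k\le n$, are semialgebraic. Split them into finitely many smooth semialgebraic manifolds. On each of these, the function $\lambda$ has finitely many critical values, by the semialgebraic Sard theorem \cite{BCR}. We let $\tau$ consist of these values, of the real zeros of $Q(\cdot,0)$, and, when $d\le2$, of the non-regular energies.

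\begin{Proposition}\label{prop:mourre}
Let $\lambda_0\notin\tau$. There is a smooth real vector field $w$ on $\T^d$ such that $A=\frac12(w(D)\cdot x+x\cdot w(D))$ has the following properties.
\begin{enumerate}
\item[(i)] The commutator $B=i[H,A]$ is bounded, and $\sigma\mapsto e^{i\sigma A}Be^{-i\sigma A}$ is norm continuous.
\item[(ii)] Near $\lambda_0$, the operator $H_0$ has no eigenvalue, and $H$ has finitely many, counted with multiplicity.
\item[(iii)] If $\lambda_0$ is not an eigenvalue of $H$, then $E_H(J)BE_H(J)\ge E_H(J)$ for some open interval $J\ni\lambda_0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $(\lambda_0,\xi_0)\in\Sigma_k$. There is a smooth curve $(\lambda_0+s,\xi(s))$ in $\Sigma_k$ through this point. The corresponding eigenprojection $\pi(s)$ is a Riesz projection, hence smooth. Differentiating $(h(\xi(s))-\lambda_0-s)\pi(s)=0$ gives $\pi(0)(\xi'(0)\cdot\nabla h(\xi_0))\pi(0)=\pi(0)$.

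With $w=4\xi'(0)$ and $C$ large, we thus have
\begin{equation}\label{eq:pos}
w\cdot\nabla h+C(h-\lambda_0)^2\ge3
\end{equation}
near $\xi_0$. If $\lambda_0$ is not an eigenvalue of $h(\xi_0)$, the same holds with $w=0$. A partition of unity yields \eqref{eq:pos} on all of $\T^d$.

The operator $A$ generates the unitary group induced by the flow of $w$, and $i[H_0,A]=(w\cdot\nabla h)(D)$. By \eqref{eq:WV}, $WA$ and $AW$ are compact. If $S_y$ is the shift by $y$, then $[V,S_y]x_k$ is compact with norm $O(\langle y\rangle^2)$. Expanding the scalar multiplier $w(D)$ in shifts shows that $[V,A]$ is compact. So $B$ is a smooth multiplier plus a compact operator, which proves (i) and $H\in C^1(A)$.

By \eqref{eq:pos}, $B+C(H-\lambda_0)^2\ge3+K$ with $K$ compact, and $K=0$ if $H=H_0$. This is a Mourre estimate near $\lambda_0$, and (ii) follows from the virial theorem \cite[Sec.~7.2]{ABG}. For (iii), note that $\|KE_H(J)\|\to0$ as $J$ shrinks to $\lambda_0$.
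\end{proof}

Assertion~1 of Theorem \ref{thm:main} follows from (ii) by compactness.

\begin{Lemma}\label{lem:soft}
In the situation of {\rm(iii)}, there is $c_0>0$ such that, for each $\chi\in C_c^\infty(J)$,
\[
\|\one_{c_0t}\,e^{-itH}\chi(H)\one_r\|\le Cr/t+o(1)\qquad(t\to\infty),
\]
uniformly in $r\ge1$.
\end{Lemma}

\begin{proof}
Choose $g$ equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[-\frac14,\infty)$, with $g'=-\varphi^2$ and $\varphi\in C_c^\infty(\R)$. Put $A'=(A-t')/t$ for $0\le t'\le t$. We have
\[
i[H,e^{i\sigma A/t}]=\frac it\int_0^\sigma e^{i\sigma'A/t}Be^{i(\sigma-\sigma')A/t}\,d\sigma'.
\]
By Fourier inversion and (i), it follows that $t\,i[H,g(A')]=-\varphi(A')B\varphi(A')+o(1)$ and $[H,\varphi(A')]=o(1)$, in norm and uniformly in $t'$.

Let $\psi(t')=e^{-it'H}\chi(H)\one_rf$ with $\|f\|=1$. By \eqref{eq:comm}, $\varphi(A')\psi$ lies in the range of $E_H(J)$ up to $o(1)$. Hence
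\[
t\frac d{dt'}\langle\psi,g(A')\psi\rangle=-\langle\varphi(A')\psi,(B-1)\varphi(A')\psi\rangle+o(1)\le o(1).
\]
At $t'=0$ the expectation is at most $16\|A\psi(0)\|^2/t^2\le C(r/t)^2$. Therefore $\|E_A((-\infty,t/2])\psi(t)\|\le Cr/t+o(1)$.

Finally, for each integer $k$,
\[
\|E_A((t/2,\infty))\one_{c_0t}\|\le(2/t)^k\|A^k\one_{c_0t}\|\le(2c_0d\|w\|_\infty)^k+o(1).
\]
The left side thus tends to zero if $2c_0d\|w\|_\infty<1$.
\end{proof}

\section{Waves concentrated near an algebraic hypersurface}\label{sec:thin}

We show here that a source concentrated near an algebraic hypersurface produces a wave concentrated near the same hypersurface. No assumption is made on the bands, or on the singularities of the hypersurface.

\begin{Proposition}\label{prop:thin}
There is $\gamma_0\in(0,1)$, depending only on $n,d,N$, such that the following holds for every $C_0\ge1$. Let $P$ be a real polynomial on $\R^{1+d}$ of degree at most $N$, with coefficients bounded by $C_0$. Let $T^{-1}\le\theta\le1$, and put $P_T(t,x)=P(t/T,x/T)$. If $f\in L^2([0,T];\HH)$ is supported in $\{|x|\le C_0T,\ |P_T|\le C_0\theta\}$, then
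\[
Gf(t):=\frac1T\int_0^te^{-i(t-t')H_0}f(t')\,dt'
\quad\text{satisfies}\quad
\|P_T\,Gf\|\le C\theta^{\gamma_0}\|f\|
\]
in $L^2([0,T];\HH)$, with $C$ depending only on $H_0,N,C_0$.
\end{Proposition}

The idea of the proof is that, near each frequency, the directions split into two groups. In one group the resolvent is almost constant. In the other the frequency is well localized, so that the uncertainty principle applies.

\begin{proof}
\emph{Step 1: a formula.} Use the variable $z=(z_0,z')=(t,x)/T$ and the dual variable $\zeta=(\zeta_0,\zeta')$. Extend $f$ by zero to all times. Then $e^{-z_0}Gf=\mm(D)(e^{-z_0}f)$, where
\[
\mm=(1+i\LL)^{-1},\qquad\LL(\zeta)=\zeta_0+Th(\zeta'/T).
\]
We rename $e^{-z_0}f$ as $f$. Note that $\|\mm\|\le1$, that the first derivatives of $\LL$ are bounded, and that its higher derivatives are $O(1/T)$. By the Leibniz rule, the Fourier transform of $P\mm(D)f$ is
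\begin{equation}\label{eq:leib}
\Psi=\sum_{|\alpha|\le N}\frac{i^{|\alpha|}}{\alpha!}\,\partial^\alpha\mm\;\widehat{(\partial^\alpha P)f}.
\end{equation}
This expression is the same in all orthonormal coordinates. It gives the result unless $\theta$ is small, which we now assume.

Extend lattice functions to $\R^{1+d}$ by making them constant on spatial cubes of side $1/T$. This multiplies Fourier transforms by a scalar factor, which lies between $(2/\pi)^d$ and $1$ for $\zeta'\in[-\pi T,\pi T]^d$. It also commutes with multiplication of $f$ by $\partial^\alpha P$, up to $O(\|f\|/T)$. It is thus enough to prove $\|\Psi\|\le C\theta^{\gamma_0}\|f\|$ for $f\in L^2(\R^{1+d};\C^n)$ supported in $\{|z|\le C_1,\ |P|\le C_1\theta\}$.

\emph{Step 2: types of frequencies.} Put
\[
\nu=16N(d+2),\qquad j_*=n(d+2),\qquad\gamma_0=\nu^{-j_*-1},\qquad K_j=\theta^{-\gamma_0\nu^j}.
\]
For a given $\zeta$, order an orthonormal eigenbasis of $\LL(\zeta)$ by increasing modulus of the eigenvalues. Let $\Pi_k$ project on the first $k$ vectors. Consider the linear maps $\Xi_k:\R^{1+d}\ni w\mapsto\Pi_k\partial_w\LL(\zeta)\Pi_k$, with the Hilbert--Schmidt norm on matrices.

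The moduli of the eigenvalues and the inverses of the nonzero singular values of $\Xi_1,\dots,\Xi_n$ form at most $j_*$ numbers. So some interval $(K_j,K_{j+1})$ with $0\le j\le j_*$ contains none of them. We say that $\zeta$ has \emph{type} $(j,k)$ if, for such a $j$, exactly $k$ eigenvalues lie in $[-K_j,K_j]$.

Fix a type and put $K=K_j$. Then $K$ is large and $K^\nu\le1/\theta\le T$. Tile $\R^{1+d}$ by cubes of side $\ell=K^{\nu/4}$. In each cube $\qq$ which contains a point of this type, choose one such point $\zeta^0$, and let
\[
Z_\qq=\{\zeta\in\qq:\LL(\zeta)\text{ has at least }k\text{ eigenvalues in }[-K,K]\}.
\]
These sets cover all points of the given type. Since the number of types is bounded, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_\qq\|\Psi\|^2_{L^2(Z_\qq)}\le CK^{-2}\|f\|^2.
\end{equation}

\emph{Step 3: the geometry in one cube.} Write $\Pi=\Pi_k$ and $\Xi=\Xi_k$, both taken at $\zeta^0$ (they vanish if $k=0$). The gap in the singular values gives a subspace $F$ such that
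\[
\|\Xi(w)\|\ge|w_F|/K\ \text{ for all }w,\qquad\|\Xi(w)\|\le K^{-\nu}|w|\ \text{ for }w\perp F,
\]
where $w_F$ is the orthogonal projection of $w$ on $F$. For $\zeta\in\qq$, the matrix $\mathcal E=\LL(\zeta)-\LL(\zeta^0)$ is $O(\ell)$. The resolvent identity yields
\[
\|(1-\Pi)\mm(\zeta)\|+\|\mm(\zeta)(1-\Pi)\|\le C\ell K^{-\nu}.
\]
Also $\partial_w\LL(\zeta)=\partial_w\LL(\zeta^0)+O(\ell/T)$ for unit $w$. Hence $\mm(\partial_w\LL)\mm=O(1/K)$ on $\qq$ for unit $w\perp F$. Each term of a derivative of $\mm$ involving $w$ contains this factor or a higher derivative of $\LL$. So every such derivative is $O(1/K)$ on $\qq$.

Next we claim that
\begin{equation}\label{eq:slab}
|(\zeta-\zeta^0)_F|\le CK^2\qquad\text{for }\zeta\in Z_\qq .
\end{equation}
Indeed, $\|\LL(\zeta)g\|\le K\|g\|$ on a subspace $Y$ of dimension $k$. For $g\in Y$ we have $\|\LL(\zeta^0)g\|\le C\ell\|g\|$, whence $\|(1-\Pi)g\|\le C\ell K^{-\nu}\|g\|\le\|g\|/2$. Thus $\Pi$ maps $Y$ onto the range of $\Pi$, with a bounded inverse. The identity
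\[
\Pi\mathcal E\Pi g=\Pi\LL(\zeta)g-\Pi\LL(\zeta^0)g-\Pi\mathcal E(1-\Pi)g
\]
then gives $\|\Pi\mathcal E\Pi\|\le C(K+\ell^2K^{-\nu})\le CK$. Since $\Pi\mathcal E\Pi=\Xi(\zeta-\zeta^0)+O(\ell^2/T)$, the claim follows.

\emph{Step 4: summation.} On $\qq$, write \eqref{eq:leib} in coordinates adapted to $F\oplus F^\perp$. The terms with a derivative along $F^\perp$ are bounded by $CK^{-1}\sum_\alpha|\widehat{(\partial^\alpha P)f}|$, where this last sum may be taken in the standard coordinates. The term $\alpha=0$ is bounded by $|\widehat{Pf}|$, and $\|Pf\|\le C\theta\|f\|$. By Plancherel's theorem, these terms satisfy \eqref{eq:goal}.

The remaining terms are bounded by $C|\widehat{gf}|$, where
\[
g=(\partial_F^\alpha P)\,\varphi(|z|^2/C_1^2)\,\varphi(P/\theta'),\qquad\theta'=K^{-\nu/8}\ge C_1\theta .
\]
Here $\partial_F^\alpha$ is a derivative along $F$, and $\varphi\in C_c^\infty((-2,2))$ equals $1$ on $[-1,1]$. Define $f_\qq$ by $\hat f_\qq=\one_{3\qq}\hat f$, where $3\qq$ is the concentric cube of triple side. Integration by parts gives $|\hat g(\zeta)|\le C(\theta'|\zeta|)^{-2d-3}$. On $\qq$, the function $|\widehat{g(f-f_\qq)}|$ is therefore bounded by the convolution of $|\hat f|$ with $C(\theta'|\zeta|)^{-2d-3}\one_{|\zeta|\ge\ell}$. This kernel does not depend on $\qq$, and its $L^1$ norm is at most $CK^{-\nu/8}$. So these contributions satisfy \eqref{eq:goal} too.

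For $gf_\qq$, we use \eqref{eq:slab}, Plancherel's theorem along $F^\perp$, and the Cauchy--Schwarz inequality along $F$:
\[
\|\widehat{gf_\qq}\|^2_{L^2(Z_\qq)}\le CK^{2(d+1)}\sup_z\|g\|^2_{L^2(z+F)}\,\|f_\qq\|^2 .
\]
Consider a plane $z+F$ which meets $\supp g$. Let $\mu\le C$ be the supremum of $|P|$ on a ball of this plane, of radius $2C_1$, which contains the intersection. On that ball $|\partial_F^\alpha P|\le C\mu$. By \eqref{eq:remez},
\[
\|g\|^2_{L^2(z+F)}\le C\mu^2(\theta'/\mu)^{1/N}\le C\theta'^{1/N}=CK^{-2(d+2)}.
\]
As $\sum_\qq\|f_\qq\|^2\le C\|f\|^2$, this completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first estimate an evolution in which the perturbation is switched off near the origin. We then transfer the estimate to $H$ and deduce absolute continuity.

Throughout, $\lambda_0\notin\tau$ is not an eigenvalue of $H$, and it is regular in case 3. We fix a small interval $J\ni\lambda_0$ as in Proposition \ref{prop:mourre}, and $0<c\le\min(1,c_0/2)$ such that
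\begin{equation}\label{eq:c}
|Q(E,y)|\ge c\qquad\text{for }E\in J,\ |y|\le4c .
\end{equation}
Put $\gamma=\gamma_0/6$, $\gamma_1=(10\log(1/\gamma))^{-1}$, $\kappa=\gamma_1/6$, and
\[
\Omega(\sigma)=\exp\big(\gamma_1\log^2(3+\log\sigma)\big),\qquad\sigma\ge1 .
\]
The function $\Omega$ is increasing and grows more slowly than any power. It is submultiplicative, since $L\mapsto\log^2(3+L)$ is concave and positive. Moreover, $\Omega(\sigma^2)\le C\Omega(\sigma)^{3/2}$ and $\int_1^\infty\Omega^{-1/2}d\sigma/\sigma<\infty$.

\subsection{The truncated evolution}

Let $\phi:\R^d\to[0,1]$ be smooth, equal to $0$ for $|y|\le c/8$ and to $1$ for $|y|\ge c/4$. Write $\phi_t=\phi(x/t)$, and let $U(t,s)$ be the propagator of
\[
\tilde H(t)=H_0+\tilde W(t)+\tilde V(t),\qquad\tilde W=\phi_tW\phi_t,\qquad\tilde V=\phi_t^2V .
\]
We have $\|\tilde W\|=o(1/t)$, $\|\tilde H-H_0\|=O(t^{-\rho})$ and $\|\partial_t\tilde H\|=O(t^{-1-\rho})$. Integrating the derivative of $U^*\tilde HU$ gives
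\begin{equation}\label{eq:energy}
\|[H_0,U(t,s)]\|\le Cs^{-\rho},\qquad t\ge s .
\end{equation}

Set $\ep(s,T)=\sup\{|x|\,\|W(x,y)\|:cs/8\le|x|\le5MT\}$. Given $\delta\in(0,1)$ and a large $s_0$, we call $(s,T)$ \emph{admissible} if
\[
s_0\le s\le T\le s^{1+\delta}\qquad\text{and, in case 2,}\qquad\ep(s,T)\log^2(T/s)\le1 .
\]
If $(s,T)$ is admissible, so is $(s',T')$ for $s\le s'\le T'\le T$.

\begin{Proposition}\label{prop:trunc}
Let $\chi\in C_c^\infty(J;[0,1])$. If $\delta$ is small and $s_0$ is large, then for all admissible pairs
\[
\|\one_{2cT}\,U(T,s)\chi(H_0)\one_{2Ms}\|\le C\,\Omega(T/s)^{-2}.
\]
\end{Proposition}

The proof starts with a reduction common to both cases. Put $\eta=s/T=e^{-L}$; we may assume that $L$ is large. A quantity is \emph{negligible} if it is $O(\eta^{-C}s^{-\rho'})$ with $C,\rho'>0$ independent of $\delta$. Only finitely many such bounds occur, and $\eta\ge s^{-\delta}$. We choose $\delta$ so small that all of them are $O(\eta^2)$.

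Take smooth cutoffs $\one_{2cT}\le\Theta\le\one_{3cT}$ and $\one_{2Ms}\le\Theta'\le\one_{3Ms}$, and put $Z=\Theta U(T,s)\chi(H_0)\Theta'$. Then $\|[H_0,Z]\|\le Cs^{-\rho}$. Let $b=s^{-\rho/4}$, and let $\sum_{E\in b\Z}\chi_E^2=1$ be a smooth partition by translates, with $\supp\chi_E\subset[E-b,E+b]$. By \eqref{eq:comm},
\[
\|\chi_E(H_0)Zf\|\le\|\chi_E(H_0)Z\|\,\|E_{H_0}([E-b,E+b])f\|+Cs^{-\rho}b^{-1}\|f\| .
\]
Only $O(1/b)$ values of $E$ contribute. Summing the squares, we find that $\|Z\|\le C\sup_E\|\chi_E(H_0)Z\|$ up to a negligible error. Commuting $\chi_E(H_0)$ to the right, we are reduced to proving
\begin{equation}\label{eq:target}
\|\one_{3cT}u(T)\|\le C\Omega(e^L)^{-2},\qquad u(t)=U(t,s)(\chi_E\chi)(H_0)\one_{3Ms}f,
\end{equation}
for $E\in J$ and $\|f\|\le1$. By \eqref{eq:speed}, \eqref{eq:comm} and \eqref{eq:energy},
\begin{equation}\label{eq:loc}
\|(H_0-E)u(t)\|+\|(1-\one_{4Mt})u(t)\|\quad\text{is negligible for }s\le t\le T.
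\end{equation}
We write $p=Q(E,\cdot)$, and fix $\vartheta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ for $|y|\le5M$.

\begin{proof}[Proof of \eqref{eq:target} in case 2]
Here $V=0$. Let $P_T(t,x)=(t/T)^Np(x/t)$, which is a homogeneous polynomial in $(t,x)/T$, and set
\[
Y(\theta)=\int_s^T\|\one_{\{|P_T|>\theta\}}\one_{4Mt}u(t)\|\,\frac{dt}t\le L .
\]
We claim that
\begin{equation}\label{eq:rec}
Y(\theta^\gamma)\le C\theta^\gamma+CL^{-1}Y(\theta)\qquad\text{for }\eta\le\theta\le e^{-\sqrt L}.
\end{equation}
Put $\sigma=\theta^{\gamma_0}$ and $t_0=\sigma T\ge s$, so that $\theta^\gamma=\sigma^{1/6}$. For $t\ge t_0$,
\[
u(t)=u_0(t)-i\int_{t_0}^te^{-i(t-t')H_0}\tilde W(t')u(t')\,dt',\qquad u_0(t)=e^{-i(t-t_0)H_0}u(t_0).
\]

Consider $u_0$ first. Up to a negligible error, $e^{it_0H_0}u(t_0)$ is supported in $|x|\le6Mt_0$. Let $F=\vartheta p$. Lemma \ref{lem:Q} gives $|F(v_j)|\le C|\lambda_j-E|$ almost everywhere, so $F(\mathbf v)u_0$ is negligible by \eqref{eq:loc}. Lemma \ref{lem:free} then yields
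\[
\|\one_{4Mt}P_Tu_0(t)\|\le C(t/T)^N(t_0/t)^{1/2}+C\eta\le C\sigma^{1/2}.
\]

In the integral, write $u=u'+u''+(1-\one_{4Mt})u$, where $u'$ and $u''$ are the parts of $\one_{4Mt}u$ on $\{|P_T|\le\theta\}$ and on $\{|P_T|>\theta\}$. The third part contributes $O(\eta^2L)$. The part $u''$ contributes at most $C\ep(s,T)Y(\theta)\le CL^{-2}Y(\theta)$. The part $u'$ contributes $-iGf'$, with $f'=T\one_{\{t\ge t_0\}}\tilde Wu'$. This source is supported in $\{|x|\le5MT,\ |P_T|\le C\theta\}$, and $\|f'\|^2\le CT/\sigma$. Proposition \ref{prop:thin} gives
\[
\frac1T\int_0^T\|P_TGf'(t)\|\,dt\le C\theta^{\gamma_0}\sigma^{-1/2}=C\sigma^{1/2}.
\]

On the set where $|P_T|>\sigma^{1/6}$ and $|x|\le4Mt$, homogeneity implies $t\ge\sigma^{1/6}T/C\ge t_0$. Thus $u_0$ and $Gf'$ contribute at most $C\sigma^{-1/3}\sigma^{1/2}$ to $Y(\sigma^{1/6})$. The other two terms contribute at most $CL^{-1}Y(\theta)+C\eta^2L^2$. This proves \eqref{eq:rec}.

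Now iterate \eqref{eq:rec} $k$ times from $\theta=\eta$, with $k=\lfloor\log L/(2\log(1/\gamma))\rfloor$. Then $\theta_*=\eta^{\gamma^k}\le e^{-\sqrt L}$. Since $C/L\le L^{-1/2}$, we obtain
\[
Y(\theta_*)\le Ce^{-\sqrt L}+L^{1-k/2}\le C\Omega(e^L)^{-2}.
\]
Let $t\in[(1-\frac c{10M})T,T]$. By \eqref{eq:speed}, $\|\one_{3cT}u(T)\|\le\|\one_{4ct}u(t)\|+e^{-cT/2}$. By \eqref{eq:c}, $|P_T|>\theta_*$ for $|x|\le4ct$. Averaging over these times gives \eqref{eq:target}.
\end{proof}

In case 3 we use instead a propagation observable, which loses no power at each scattering.

\begin{proof}[Proof of \eqref{eq:target} in case 3]
\emph{Step 1: a classical observable.} Put $a=1/(4N)$ and, for $s\le t\le T$,
\[
\omega(t,x)^2=\Big(\frac ts\Big)^a\Big(\frac{s^2}{t^2}+p(x/t)^2\Big)^a,\qquad
\frac1{q(t,x,v)}=\int_{s/2}^t\omega\big(t',x-(t-t')v\big)^{-2}\frac{dt'}{t'} .
\]
Then
\begin{equation}\label{eq:riccati}
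(\partial_t+v\cdot\nabla_x)q=-\frac{q^2}{t\,\omega^2}.
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
\omega(t,x)^2\le Cq(t,x,v)\qquad\text{whenever }|p(v)|\le C\eta .
\end{equation}
Consider the polynomial $\mathbf p(\sigma)=\big(\sigma s/t,\ p(v+\sigma(x/t-v))\big)$, with values in $\R^2$. The substitution $t'=t/\sigma$ gives
\[
\frac{\omega^2}q\le\int_1^\infty\sigma^a\Big(\frac{|\mathbf p(1)|}{|\mathbf p(\sigma)|}\Big)^{2a}\frac{d\sigma}\sigma .
\]
For $r\ge1$, let $\mu_r=\sup_{[0,2r]}|\mathbf p|\ge rs/t$. We have $|\mathbf p(0)|\le C\eta\le C\mu_r/r$, and $|\mathbf p'|\le C\mu_r/r$ on $[0,2r]$ by Markov's inequality. Hence $|\mathbf p(1)|\le C\mu_r/r$. Since $2aN<1$, \eqref{eq:remez} gives $\int_r^{2r}|\mathbf p|^{-2a}d\sigma/\sigma\le C\mu_r^{-2a}$. The interval $[r,2r]$ thus contributes $O(r^{-a})$, and summing over dyadic $r$ proves \eqref{eq:lower}.

\emph{Step 2: quantization.} Recall that $J$ is small. Definition \ref{def:reg} and a quadratic partition of unity provide finitely many smooth Hermitian matrices $\Pi_j^0$ and smooth real functions $\mu_j$ on $\T^d$ with $\Pi_j^0h=h\Pi_j^0=\mu_j\Pi_j^0$. Moreover, $\sum_j(\Pi_j^0)^2$ is the identity on the spectral subspace of $h(\xi)$ for a neighborhood of $\bar J$.

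Let $\Pi_j=\varphi((\mu_j-E)/\eta)\Pi_j^0$, where $\varphi\in C_c^\infty((-1,1))$ is real and $\varphi(0)=1$. Then $\sum_j\Pi_j^2=\varphi((h-E)/\eta)^2$, so $u-\sum_j\Pi_j(D)^2u$ is negligible by \eqref{eq:loc}. By Lemma \ref{lem:Q} and continuity, $|p(\nabla\mu_j)|\le C\eta$ on $\supp\Pi_j$. Hence \eqref{eq:lower} applies there to $q_j=q(t,x,\nabla\mu_j(\xi))$.

Let $\Op$ be the Weyl quantization of symbols on $\R^d\times\T^d$, acting in $\HH$. All symbols $g$ below satisfy $|\partial_x^\alpha\partial_\xi^\beta g|\le C_{\alpha\beta}\eta^{-C_{\alpha\beta}}T^{-|\alpha|}$. We use the standard semiclassical calculus on the torus with parameter $1/T$ \cite{Zw}, whose remainders involve finitely many derivatives. It gives the following facts.
\begin{itemize}
\item One has $\|\Op(g)\|\le C\eta^{-C}$.
\item Up to $O(\eta^{-C}T^{-1})$, one has $\Op(g)\Op(g')=\Op(gg')$, and $\Op(g)\ge0$ if $g\ge0$ (the sharp G\aa rding inequality, which holds for matrices).
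\item For scalar $\mu$, one has $i[\mu(D),\Op(g)]=\Op(\nabla\mu\cdot\nabla_xg)+O(\eta^{-C}T^{-2})$.
\end{itemize}
With $\vartheta_t=\vartheta(x/t)$, define
\[
\Phi(t)=\sum_j\Pi_j(D)\Op(\vartheta_t^2q_j)\Pi_j(D),\qquad B_j=\Op(\vartheta_tq_j/\omega)\Pi_j(D),\qquad\tilde\omega=\vartheta_t\omega .
\]
By \eqref{eq:lower}, up to negligible errors,
\begin{equation}\label{eq:garding}
\|\tilde\omega u\|^2\le C\langle u,\Phi u\rangle,\qquad\|\tilde\omega u\|^2\le C\sum_j\|B_ju\|^2 .
\end{equation}

\emph{Step 3: monotonicity.} In this step we omit errors of the form $t^{-1}$ times a negligible quantity. Terms containing a derivative of $\vartheta_t$ are of this form, by \eqref{eq:loc}. Since $H_0\Pi_j(D)=\mu_j(D)\Pi_j(D)$, equation \eqref{eq:riccati} gives
\[
\langle u,(\partial_t\Phi+i[H_0,\Phi])u\rangle=-\frac1t\sum_j\|B_ju\|^2 .
\]
The function $\tilde V$ is scalar, with Lipschitz constant $O(t^{-1-\rho})$, and $\Phi$ has rapidly decaying matrix elements. So $[\tilde V,\Phi]=O(\eta^{-C}t^{-1-\rho})$ can be omitted.

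Next, $\Phi-\tilde\omega\sum_j\Pi_j(D)B_j$ is negligible, and $[\tilde\omega,\tilde W]$ can be omitted because $W$ has finite range. With \eqref{eq:garding}, this gives
\[
|\langle u,[\tilde W,\Phi]u\rangle|\le C\|\tilde W\|\,\|\tilde\omega u\|\sum_j\|B_ju\|\le C\|\tilde W\|\sum_j\|B_ju\|^2 .
\]
As $\|\tilde W\|=o(1/t)$, we conclude that $\frac d{dt}\langle u,\Phi u\rangle\le C\eta^2/t$ if $s_0$ is large.

At time $s$ the symbols $\vartheta_s^2q_j$ are bounded, so $\langle u,\Phi u\rangle\le C$ on $[s,T]$. At time $T$, \eqref{eq:c} gives $\tilde\omega^2\ge\eta^{-a}/C$ for $|x|\le3cT$. By \eqref{eq:garding}, $\|\one_{3cT}u(T)\|\le C\eta^{a/2}$, which implies \eqref{eq:target}.
\end{proof}

\subsection{The full evolution and proof of Theorem \ref{thm:main}}

Fix $\chi\in C_c^\infty(J;[0,1])$, and put $\beta(t,s)=\|\one_{ct}\,e^{-i(t-s)H}\chi(H)\one_{2Ms}\|$. The next lemma restarts the evolution each time a part of the wave comes back.

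\begin{Lemma}\label{lem:renewal}
If $s_0$ is large enough, then $\beta(t,s)\le C\Omega(t/s)^{-1}$ for all admissible $(s,t)$.
\end{Lemma}

\begin{proof}
Choose $\chi_1,\chi_2\in C_c^\infty(J;[0,1])$ with $\chi_1\chi=\chi$ and $\chi_2\chi_1=\chi_1$. Let $\Lambda\ge2$, $S=\Lambda s$ and $S'=\Lambda^2s$, and suppose that $t>S'$. Constants $C$ do not depend on $\Lambda$, and $o(1)$ refers to $s\to\infty$ with $\Lambda$ fixed. For a unit vector $f=\one_{2Ms}f$, set
\[
\psi(t')=e^{-i(t'-s)H}\chi_1(H)f,\qquad u(t')=U(t',S)\chi_2(H_0)\one_{2MS}\psi(S).
\]
By \eqref{eq:speed} and \eqref{eq:comm}, $\psi(S)$ is supported in $|x|\le2MS$ up to $O(1/s)$. Likewise, $\psi(S')$ and $u(S')$ are supported in $|x|\le2MS'$ up to $O(1/s)$. Lemma \ref{lem:soft} gives
\[
\|\one_{ct'}\psi(t')\|\le\varpi:=C/\Lambda+o(1)\qquad(t'\ge S).
\]
Since $\chi_2(H)-\chi_2(H_0)$ is compact, it follows that $\|u(S)-\psi(S)\|\le C\varpi$, after enlarging the term $o(1)$.

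For large $t'$ we have $H\phi_{3t'}=\tilde H(t')\phi_{3t'}$. Suppose that $g$ solves the Schr\"odinger equation for one of $H$ and $\tilde H$. Then $\phi_{3t'}g$ solves the equation for the other, with a source supported in $|x|\le ct'$ and of norm at most $C\|\one_{ct'}g(t')\|/t'$.

Applied to $g=\psi$ on $[S,S']$, this gives $\|\psi(S')-u(S')\|\le C\varpi\log\Lambda$. Hence $r_0=\psi(S')-\phi_{3S'}u(S')$ also has norm at most $C\varpi\log\Lambda$. Applied to $g=u$ on $[S',t]$, it gives
\[
\psi(t)=\phi_{3t}u(t)+e^{-i(t-S')H}r_0+\int_{S'}^te^{-i(t-t')H}r(t')\,dt',
\]
where $r(t')=\one_{ct'}r(t')$. By Proposition \ref{prop:trunc}, $\|r(t')\|\le C\Omega(t'/S)^{-2}/t'$. Apply $\one_{ct}\chi(H)$ to this identity, and use \eqref{eq:comm} and Proposition \ref{prop:trunc} for the first term. We obtain
\[
\beta(t,s)\le C\Omega(t/S)^{-2}+\frac Cs+C\varpi\log\Lambda\;\beta(t,S')+C\int_{S'}^t\beta(t,t')\,\Omega(t'/S)^{-2}\frac{dt'}{t'} .
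\]

Fix an admissible pair $(s_1,t)$, and let $\beta_*=\sup_{s_1\le s\le t}\Omega(t/s)\beta(t,s)<\infty$. Multiply the last inequality by $\Omega(t/s)$, which is $O(s)$, and use submultiplicativity. For $t\le S'$, use $\beta\le1$ instead. This gives
\[
\beta_*\le C_\Lambda+C\beta_*\Big(\varpi\log\Lambda\;\Omega(\Lambda^2)+\int_\Lambda^\infty\frac{\Omega(\sigma^2)}{\Omega(\sigma)^2}\frac{d\sigma}\sigma\Big).
\]
Choose first $\Lambda$ and then $s_0$ so large that the coefficient of $\beta_*$ is at most $1/2$. Then $\beta_*\le2C_\Lambda$.
\end{proof}

The last ingredient converts an integrable escape rate into absolute continuity.

\begin{Lemma}\label{lem:ac}
If $\int_1^\infty\|\one_{ct}e^{-itH}\psi\|\,dt/t<\infty$, then $\psi\in\HH_{ac}(H)$.
\end{Lemma}

\begin{proof}
Let $f$ be finitely supported, and let $\mu=\langle f,E_H(\cdot)\psi\rangle$, with $\hat\mu(\sigma)=\langle f,e^{-i\sigma H}\psi\rangle$. Choose a real $\varphi\in C_c^\infty$ supported in $|\sigma-1|\le c/(2M)$, with $\int\varphi(\sigma)d\sigma/\sigma=1$. Define $k_t$ by $\hat k_t(\sigma)=\varphi(\sigma/t)$, and put $\mu_t=\mu*k_t$. The norm $\|k_t\|_{L^1}$ does not depend on $t$. Outside $I_0=[-\|H\|-1,\|H\|+1]$, the function $\mu_t$ has $L^1$ norm $O(1/t)$.

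Let $g$ be supported in $I_0$, with $|g|\le1$. Then $\int g\mu_t\,dE=\langle f,g_t(H)\psi\rangle$, where
\[
g_t(E')=\int g(E)k_t(E-E')\,dE=\int\check g(\sigma)\varphi(\sigma/t)e^{-i\sigma E'}d\sigma .
\]
Both $g_t$ and $\check g$ are bounded uniformly in $g$ and $t$. So the vector $e^{-itH}g_t(H)^*f$ is bounded. By \eqref{eq:speed}, its part outside $\{|x|\le ct\}$ is $O(te^{-ct/2})$. Taking the supremum over $g$, we find
\[
\|\mu_t\|_{L^1}\le C\|\one_{ct}e^{-itH}\psi\|+C/t .
\]

Therefore $\mu'=\int_1^\infty\mu_t\,dt/t$ belongs to $L^1(\R)$, and $\widehat{\mu'}(\sigma)=\hat\mu(\sigma)$ for $\sigma\ge2$. By the theorem of F.~and M.~Riesz, a finite measure whose Fourier transform vanishes on a half-line is absolutely continuous. So $\mu$ is absolutely continuous for every such $f$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion~1 was proved in Section \ref{sec:mourre}, and the last sentence of the theorem follows from Lemma \ref{lem:d2}. For assertions 2 and 3, let $f$ be finitely supported and $\psi=\chi(H)f$.

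For large $t$, let $L(t)$ be the largest integer $L\le\frac\delta2\log t$ such that $(te^{-L},t)$ is admissible; the value $L=0$ always qualifies. Put $s=te^{-L(t)}\ge\sqrt t$. By \eqref{eq:speed}, $e^{-isH}f$ is supported in $|x|\le2Ms$ up to $O(1/t)$. Lemma \ref{lem:renewal} gives
\begin{equation}\label{eq:final}
\|\one_{ct}e^{-itH}\psi\|\le C\exp\big(-\gamma_1\log^2(3+L(t))\big)+C/t .
\end{equation}
The right side is integrable for $dt/t$ on the set where $L(t)=\lfloor\frac\delta2\log t\rfloor$. In case 3, this set contains all large $t$.

In case 2, suppose that $L(t)=L$ is smaller than this value. Then $\ep(te^{-L-1},t)>(L+1)^{-2}$. So there is $k$ with
\[
|k\log2-\log t|\le L+C\qquad\text{and}\qquad\ep_k\ge C^{-1}(L+1)^{-2}.
\]
By \eqref{eq:orlicz}, at most $C\exp(5\kappa\log^2(3+L))$ indices $k$ satisfy the second condition. The set of such $t$ thus has measure at most $C(L+1)\exp(5\kappa\log^2(3+L))$ for $dt/t$. Since $5\kappa<\gamma_1$, summation over $L$ shows that \eqref{eq:final} is integrable in this case too.

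By Lemma \ref{lem:ac} and density, the range of $\chi(H)$ lies in $\HH_{ac}(H)$. Hence the spectrum is purely absolutely continuous near $\lambda_0$. In case 3 this applies to all but finitely many points of $I$. In case 2 it applies to all real numbers outside the countable set $\tau\cup\sigma_p(H)$. This proves assertions 2 and 3.
\end{proof}

\subsection{An example at the rate $O(1/|x|)$}\label{sec:example}

We end with a construction of Wigner--von Neumann type, which shows that $\ep_k\to0$ cannot be replaced by boundedness in Theorem \ref{thm:main}.

\begin{Proposition}
There are a two-dimensional crystal and a potential $R_s(\vx)=O(|[\vx]|^{-1})$ such that, with $m=m_0=1$ and $R_0=R_l=0$, the eigenvalues of $H$ are dense in $[3-\sqrt3,2]$.
\end{Proposition}

\begin{proof}
Take the vertex set $\Z^2\times\{-,0,+\}$. Join $(x,\pm)$ to $(x+e_1,\pm)$ and to $(x,0)$, and join $(x,0)$ to $(x+e_2,0)$. Let $R_s(x,0)=0$ and $R_s(x,\pm)=\mathcal U(x)$. Consider the functions with $f(x,0)=0$ and $f(x,\pm)=\pm u(x)$. They form an invariant subspace, on which $H$ acts on each row $\{x_2=l\}$ separately as
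\[
u\mapsto(3+\mathcal U(j,l))u(j)-u(j+1)-u(j-1).
\]

Choose a sequence $(k_l)_{l\in\Z}$ dense in $[\pi/6,\pi/3]$. Fix $l$, write $k=k_l$, and define
\[
G_0=G_1=1+|l|,\qquad G_{j+1}=G_{j-1}+\sin^2(kj),\qquad g_j=1/G_{|j|}.
\]
Then $G_j\ge1+|l|$ and $G_j=1+|l|+j/4+O(1)$, uniformly in $l$. Let $\mathcal U(\cdot,l)$ be even, zero at $j=0$, and given for $j\ge1$ by
\[
g_j\,\mathcal U(j,l)=\cos k\,(g_{j+1}+g_{j-1}-2g_j)-\sin k\,\sin(kj)\cos(kj)\,g_{j+1}g_{j-1}.
\]
Then $|\mathcal U(j,l)|\le C/(1+|j|+|l|)$. The addition formula for the sine shows that $u(j)=g_j\sin(kj)\in l^2(\Z)$ is an eigenfunction with eigenvalue $3-2\cos k_l$.
\end{proof}

\end{document}
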